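\documentclass[onecolumn,prd,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}~}

\begin{document}

\title{Flavor-Changing Production of Axion-Like Particles at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the two-loop QCD correction to the flavor-changing production of an axion-like particle (ALP) coupled to $W^\pm$ bosons. Searches for $B\to K^{(*)}a$ and $K\to\pi a$ have so far been interpreted with the one-loop amplitude, at most supplemented by leading logarithms. We show that, to all orders in QCD, this amplitude is finite and is determined by the Standard Model functions that govern $K\to\pi\nu\bar\nu$ and $B_s\to\mu^+\mu^-$. The two-loop term, which we give in closed form, reduces the scale uncertainty of the amplitude from $6\%$ to $1\%$. It lowers the $B$ decay rates by $11\%$ or $20\%$, depending on the top mass used at one loop. For a completion with heavy $\mathrm{SU}(2)_W$ fermions, we also obtain all two-loop electroweak terms enhanced by logarithms of their mass.
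\end{abstract}

\maketitle

\head{Introduction}A spontaneously broken global symmetry with gauge anomalies leaves behind a light pseudoscalar that couples to gauge field strengths. The QCD axion is the original example \cite{PQ}, and such axion-like particles (ALPs) are now standard targets of high-intensity experiments.

Izaguirre, Lin and Shuve pointed out that an ALP coupled to $W^\pm$ bosons is emitted in flavor-changing neutral current (FCNC) decays even if it has no direct coupling to quarks, and they computed the finite one-loop amplitude \cite{ILS}. BaBar and Belle have since performed the proposed diphoton search \cite{BaBar,Belle}, and NA62 data constrain the invisible mode \cite{NA62}. The theory has been extended to general electroweak couplings, with one-loop matching and leading-logarithmic running \cite{Gavela,Chala,Bauer1,Bauer2,Bonilla}. Two-loop $b\to sa$ amplitudes have been studied for the gluon coupling, where they are the leading order \cite{Chakraborty,Bisht}, and in the DFSZ model \cite{Gao}. For the $W$ coupling, however, even the most recent analyses use one-loop matching \cite{Banerjee,Jones}. That approximation does not specify which quark masses belong in the loop. The top mass alone leaves an ambiguity of more than $10\%$ in the rate, which exceeds the uncertainty from the lattice $B\to K$ form factor \cite{HPQCD}.

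In this {\it Letter} we carry the calculation to the next order. We write the amplitude as an integral over the forward scattering amplitude of a virtual $W$ on a quark, as Marciano and Sirlin did for the $\gamma W$ box in $\beta$ decay \cite{MS}. This gives the two-loop QCD correction in closed form. It also gives an identity, valid at every order in $\alpha_s$, between ALP production and rare decays in the Standard Model (SM). To our knowledge, neither result has appeared before.

We begin with the effective field theory (EFT), state the corrected FCNC coupling and derive it. We then determine its dependence on the ultraviolet (UV) scale. Last, we apply the results to diphoton and invisible searches. The loop calculations are given in two appendices.

\head{ALP Production in FCNC Decays}We work with the model of Ref.~\cite{ILS},
\begin{equation}\label{eq:eft}
\mathcal L=\frac12(\partial_\mu a)^2-\frac12M_a^2a^2-\frac{g_{aW}}4\,a\,W^A_{\mu\nu}\tilde W^{A\mu\nu}.
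\end{equation}
Below the weak scale it induces
\begin{equation}\label{eq:fcnc}
\mathcal L\supset-g_{ad_id_j}\,\partial_\mu a\,\bar d_j\gamma^\mu P_Ld_i+\mathrm{h.c.},\qquad
g_{ad_id_j}=-\kappa\sum_{q=c,t}\lambda_qF_q,\qquad
\kappa=\frac{3\sqrt2\,G_FM_W^2}{16\pi^2}\,g_{aW},
\end{equation}
where $\lambda_q=V_{qi}V_{qj}^*$. We set $m_u=0$ and drop terms suppressed by $m_b^2/M_W^2$ or $M_a^2/M_W^2$. The current in Eq.~(\ref{eq:fcnc}) has no QCD anomalous dimension, so the same coefficient applies at the meson mass.

Let $x=m_q^2(\mu)/M_W^2$, with $m_q(\mu)$ the $\overline{\rm MS}$ mass. We find
\begin{align}
F_q&=f(x)+\frac{\alpha_s(\mu)}\pi\left[f_1(x)+2xf'(x)\ln\frac{\mu^2}{m_q^2(\mu)}\right]+O(\alpha_s^2),\label{eq:F}\\
f(x)&=\frac{x^2\ln x}{(x-1)^2}-\frac{x}{x-1},\nonumber\\
f_1(x)&=\frac{x(11x+5)}{3(x-1)^2}-\frac{x(3x^2+7x+6)}{3(x-1)^3}\ln x-\frac{2x^2}{(x-1)^2}\,\Li\!\left(1-\frac1x\right).\label{eq:f1}
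\end{align}
Here $f$ is the function of Ref.~\cite{ILS}, and $f_1$ is the new two-loop term.

To state the all-orders result, recall that the top contribution to the SM Hamiltonian for $d_i\to d_j\nu\bar\nu$ and $d_i\to d_j\ell^+\ell^-$ is proportional to
\begin{equation}\label{eq:XY}
\lambda_t\,(\bar d_jd_i)_{V-A}\left[X\,(\bar\nu\nu)_{V-A}-Y\,(\bar\ell\ell)_{V-A}\right],
\end{equation}
apart from a term containing the electromagnetic lepton current \cite{BB}. At leading electroweak order and to all orders in $\alpha_s$,
\begin{equation}\label{eq:identity}
F_t(x)=\frac43\left\{\int_0^x\frac{dx'}{x'}\,\big[X(x')-Y(x')\big]-\big[X(x)-Y(x)\big]\right\}.
\end{equation}
The integral varies $M_W$ at fixed $\mu$, $m_t(\mu)$ and $\alpha_s(\mu)$.

We now derive these statements. After an integration by parts, the only term of Eq.~(\ref{eq:eft}) that changes flavor at order $g_{aW}g_2^2$ is $g_{aW}\epsilon^{\mu\nu\rho\sigma}\partial_\mu a\,W^+_\nu\partial_\rho W^-_\sigma$. It already contains the derivative in Eq.~(\ref{eq:fcnc}), so we may treat $\partial_\mu a$ as constant and set the quark momenta to zero. Both $W$ lines then carry the same momentum $k$. The vertex is transverse to $k$, which removes the gauge-dependent parts of their propagators. There are no Goldstone diagrams.

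Gluons couple neither to $a$ nor to $W^\pm$. All QCD effects therefore lie in the forward $d_i\to d_j$ amplitude of two charged currents. The part of it that survives contraction with the vertex has the form
\begin{equation}\label{eq:T}
\sum_{q=u,c,t}\lambda_q\,T_q(Q^2)\;\bar d_j\,\tfrac12\left(\gamma^\mu\slashed k\gamma^\nu-\gamma^\nu\slashed k\gamma^\mu\right)P_Ld_i,\qquad Q^2=-k^2.
\end{equation}
The function $T_q$ is the coefficient of the left-handed current in the operator product expansion. It is infrared finite, equals $1/(Q^2+m_q^2)$ at tree level, and is independent of $M_W$.

The Dirac structure in Eq.~(\ref{eq:T}) supplies a second $\epsilon$ tensor. Contracting the two and averaging over the direction of $k$ gives $3Q^2/2$. Together with $g_{aW}g_2^2/2$ from the vertices and $1/16\pi^2$ from the measure, this produces the constant $\kappa$. CKM unitarity then yields
\begin{equation}\label{eq:master}
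F_q=\int_0^\infty dQ^2\,\frac{Q^2\,h_q(Q^2)}{(Q^2+M_W^2)^2},\qquad h_q\equiv Q^2\,(T_u-T_q).
\end{equation}
This integral converges at every order in $\alpha_s$. At large $Q^2$ the leading term of $T_q$ is flavor independent, and chirality forbids a term linear in $m_q$. Hence $h_q=O(m_q^2/Q^2)$ up to logarithms. At small $Q^2$, $h_q$ grows at most logarithmically. The UV finiteness found in Ref.~\cite{ILS} thus survives all QCD corrections.

Next consider Eq.~(\ref{eq:XY}) in Feynman gauge with massless leptons. The combination $X-Y$ is the sum of the neutrino and charged-lepton coefficients. The $Z$ penguin cancels in this sum because the two leptons have opposite weak isospin. In the $W$ box, the lepton line is $\gamma_\mu\slashed k\gamma_\nu/k^2$ for one lepton and $-\gamma_\nu\slashed k\gamma_\mu/k^2$ for the other. Their sum is proportional to $\epsilon_{\mu\nu\rho\sigma}k^\rho\gamma^\sigma/k^2$. This is the ALP vertex divided by $k^2$, with the lepton current in place of $\partial^\sigma a$. Consequently
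\begin{equation}\label{eq:box}
X-Y=\frac34\,M_W^2\int_0^\infty dQ^2\,\frac{h_t(Q^2)}{(Q^2+M_W^2)^2}.
\end{equation}
The prefactor is independent of QCD and is fixed by the one-loop value $X_0-Y_0=\frac34[x/(x-1)-x\ln x/(x-1)^2]$ \cite{BB}.

Now define $H=\int_0^\infty dQ^2\,h_t/(Q^2+M_W^2)$, which converges and vanishes as $x\to0$. Since $h_t$ is independent of $M_W$, Eqs.~(\ref{eq:master}) and (\ref{eq:box}) read
\begin{equation}\label{eq:H}
F_t=H-x\frac{dH}{dx},\qquad X-Y=\frac34\,x\frac{dH}{dx}.
\end{equation}
Eliminating $H$ proves Eq.~(\ref{eq:identity}).

To obtain $f_1$ we need $h_q$ at order $\alpha_s$. The calculation in Appendix~\ref{app:qcd} gives
\begin{equation}\label{eq:h}
h_q=\frac1{1+\xi}\left\{1-\frac{\alpha_s}\pi\big[1+2\ln(1+\xi)\big]\right\},\qquad\xi=\frac{Q^2}{m_{q,\rm pole}^2}.
\end{equation}
The two integrals required for $H$ are
\begin{equation}
\int_0^\infty\frac{d\xi}{(1+\xi)(\xi+1/x)}=\frac{x\ln x}{x-1},\qquad
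\int_0^\infty\frac{d\xi\,\ln(1+\xi)}{(1+\xi)(\xi+1/x)}=\frac{x\,\Li(1-1/x)}{x-1}.
\end{equation}
Applying $1-x\,d/dx$ gives, in terms of the pole mass,
\begin{equation}\label{eq:pole}
F_q=\left(1-\frac{\alpha_s}\pi\right)f(x)-\frac{2\alpha_s}\pi\,\frac{x^2\,\Li(1-1/x)-x\ln x}{(x-1)^2},\qquad x=x_{\rm pole}.
\end{equation}
Equations~(\ref{eq:F}) and (\ref{eq:f1}) follow on substituting $x_{\rm pole}=x\,[1+(\alpha_s/\pi)(8/3+2\ln(\mu^2/m_q^2))]$ and using $f'=(x+1)/(x-1)^2-2x\ln x/(x-1)^3$.

Two published calculations check this result. First, the amplitude in Eq.~(\ref{eq:T}) also controls the Gross--Llewellyn Smith sum rule of neutrino scattering. Bl\"umlein and van Neerven obtained its $O(\alpha_s)$ charm-mass correction by integrating the structure function $F_3$ \cite{BvN}. Their Eq.~(11) equals $-\frac13h_c\sin^2\theta_C$, with $h_c$ as in Eq.~(\ref{eq:h}). Second, the coefficients of $\alpha_s/4\pi$ in $X$ and $Y$ are known from two-loop diagrams \cite{MU,BB}. At $\mu=m_t$ they give
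\begin{align}
X_1-Y_1&=-\frac{x(3x+13)}{(x-1)^2}+\frac{x(5x+11)}{(x-1)^3}\ln x+\frac{6x}{(x-1)^2}\,\Li\!\left(1-\frac1x\right),\nonumber\\
\int_0^x\frac{dx'}{x'}\,(X_1-Y_1)&=\frac{8x}{x-1}-\frac{x(3x+5)}{(x-1)^2}\ln x-\frac{6x}{x-1}\,\Li\!\left(1-\frac1x\right).
\end{align}
The second line minus the first is exactly $3f_1$, as Eq.~(\ref{eq:identity}) requires.

For numerical values we take $M_W=80.37$~GeV, $m_t(m_t)=163$~GeV and $\alpha_s(m_t)=0.108$. Then $f_1=-1.850$ and
\begin{equation}\label{eq:Ft}
F_t=1.084\pm0.010.
\end{equation}
The error is the largest shift under the scale variation in Table~\ref{tab:scale}, which we use to estimate higher orders in QCD. Equation~(\ref{eq:pole}) with a pole mass of $172.6$~GeV gives the consistent value $1.094$. At one loop, the same two mass definitions give $1.147$ and $1.215$.

\begin{table}[h]
\begin{tabular}{c|cc|cc}
\hline\hline
$\mu/m_t(m_t)$&$\alpha_s(\mu)$&$x$&one loop&two loops\\\hline
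$1/2$&0.118&4.601&1.214&1.074\\
$1$&0.108&4.113&1.147&1.084\\
$2$&0.099&3.715&1.089&1.086\\
\hline\hline
\end{tabular}
\caption{Scale dependence of $F_t$, with two-loop six-flavor running of $\alpha_s$ and $m_t$.}\label{tab:scale}
\end{table}

The charm term is fixed as well. For $x\ll1$ we have $f\simeq x$ and $f_1\simeq x(5/3+2\ln x)$. The logarithm of $m_c$ then cancels in Eq.~(\ref{eq:F}), because Eq.~(\ref{eq:master}) is dominated by $Q\sim M_W$. Choosing $\mu=M_W$,
\begin{equation}\label{eq:Fc}
F_c=\frac{m_c^2(M_W)}{M_W^2}\left[1+\frac{5\alpha_s(M_W)}{3\pi}\right]\simeq6.5\times10^{-5},
\end{equation}
for $m_c(M_W)=0.63$~GeV and $\alpha_s(M_W)=0.120$. This is about a quarter of the one-loop value obtained with $m_c=1.27$~GeV.

\head{Dependence on the UV Scale}Unlike gluon exchange, the top Yukawa coupling spoils the cancellation at large $Q^2$. It generates a double logarithm of the cutoff at two loops, which is contained in the known renormalization-group equations \cite{Chala,Bauer1}. The accompanying single logarithm decides which scale belongs in that double logarithm, and it depends on the UV completion.

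We consider the completion suggested in Ref.~\cite{ILS}, in which the anomaly comes from fermions charged only under $\mathrm{SU}(2)_W$. We give them a common mass $M_\psi\gg m_t$ and no Yukawa couplings to SM fields. With $g_{aW}$ renormalized at the weak scale, the two-loop terms that grow with $M_\psi$ shift $F_t$ by
\begin{equation}\label{eq:uv}
\delta F_t=\frac{3y_t^2}{128\pi^2}\Big\{L^2-\big[1+6r(x)\big]L\Big\},\qquad
L=\ln\frac{M_\psi^2}{m_t^2},\qquad r(x)=\frac{1-x+\ln x}{(1-x)^2},
\end{equation}
where $y_t^2=2\sqrt2G_Fm_t^2$. The derivation is in Appendix~\ref{app:uv}. The $L^2$ term agrees with Ref.~\cite{Bauer1}, and the term linear in $L$ is new.

At the physical top mass $1+6r=-0.05$, so the single logarithm almost vanishes. The correct scale for the double logarithm is therefore $M_\psi$ itself, to within a few percent. For $M_\psi=1$ and $3$~TeV we find $\delta F_t=0.03$ and $0.07$. In the latter case, varying an undetermined cutoff by a factor of two would have given anything from $0.04$ to $0.11$. Below we quote results for $\delta F_t=0$, as in the benchmark of Ref.~\cite{ILS}. For a given $M_\psi$, one replaces $F_t$ by $F_t+\delta F_t$.

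\head{Diphoton Searches for ALPs}The corrections introduce no new operator, so the meson decay rates retain their form. For example \cite{ILS},
\begin{equation}\label{eq:rate}
\Gamma(B\to Ka)=\frac{M_B^3}{64\pi}\,|g_{abs}|^2\left(1-\frac{M_K^2}{M_B^2}\right)^2f_0^2(M_a^2)\,\frac{2|\vec p_K|}{M_B},
\end{equation}
where $\vec p_K$ is the kaon momentum in the $B$ rest frame. With $f_0(0)=0.332(12)$ \cite{HPQCD}, $|V_{tb}V_{ts}|=0.041$ and $\tau_{B^+}=1.638$~ps, a light ALP has
\begin{equation}
\mathrm{Br}(B^+\to K^+a)=1.6\times10^{-7}\left(\frac{g_{aW}}{10^{-5}\,\mathrm{GeV}^{-1}}\right)^2.
\end{equation}
The QCD scale uncertainty of this rate is now $2\%$, compared with $7\%$ from the form factor.

The correction is common to $B\to Ka$ and $B\to K^*a$ and is independent of $M_a$. Both rates lie $20\%$ below the one-loop prediction with the pole mass, and $11\%$ below that with $m_t(m_t)$. For promptly decaying ALPs, an upper limit on $g_{aW}$ derived at one loop must accordingly be multiplied by $1.12$ or $1.06$. This applies to the searches of Refs.~\cite{BaBar,Belle}, which reach $g_{aW}=3\times10^{-6}~\mathrm{GeV}^{-1}$. Where the decay length affects the acceptance, the corrected rate should instead be compared with the lifetime-dependent limit on the branching fraction.

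\head{The Invisible ALP}If the ALP escapes the detector or decays to a hidden sector, the same factors apply to limits from $B\to K^{(*)}+\mathrm{invisible}$. They also apply to $K_L\to\pi^0a$, which depends on $\mathrm{Im}\,g_{asd}$ and has a negligible charm term.

The charged kaon mode changes more because of Eq.~(\ref{eq:Fc}). We use $\mathrm{Re}\,\lambda_t=-3.2\times10^{-4}$, $|\mathrm{Im}\,\lambda_t|=1.4\times10^{-4}$ and $\lambda_c=-0.219$, for which $|\lambda_tF_t+\lambda_cF_c|=3.92\times10^{-4}$. The one-loop formula with $m_t=172.6$~GeV and $m_c=1.27$~GeV gives $4.75\times10^{-4}$. Relative to that evaluation, the rate falls by $32\%$. The analogs of Eq.~(\ref{eq:rate}), with $f_0^{K\pi}(0)=0.97$ and $M_a\ll M_\pi$, yield
\begin{equation}
\big\{\mathrm{Br}(K^+\to\pi^+a),\ \mathrm{Br}(K_L\to\pi^0a)\big\}=\{5.2,\ 3.4\}\times10^{-10}\left(\frac{g_{aW}}{10^{-5}\,\mathrm{GeV}^{-1}}\right)^2.
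\end{equation}
An upper limit $\mathrm{Br}_{\max}$ on the charged mode, such as those from NA62 data \cite{NA62}, therefore implies
\begin{equation}
|g_{aW}|<2.4\times10^{-6}~\mathrm{GeV}^{-1}\left(\frac{\mathrm{Br}_{\max}}{3\times10^{-11}}\right)^{1/2}
\end{equation}
for these inputs.

\head{Conclusions and Discussion}We have obtained the FCNC coupling of a $W$-coupled ALP at next-to-leading order in QCD. The result resolves the top- and charm-mass ambiguities of the one-loop amplitude and reduces its scale dependence to $1\%$. The production rates are lower than at one loop, so the corresponding limits on $g_{aW}$ are weaker. A hypercharge coupling does not change flavor at this electroweak order, so Eqs.~(\ref{eq:F}) and (\ref{eq:identity}) hold in its presence too.

Two corrections remain uncalculated. One is the two-loop electroweak term without a logarithm of $M_\psi$. It is model dependent, its natural size is set by $y_t^2/16\pi^2\simeq0.6\%$, and it is not included in the error in Eq.~(\ref{eq:Ft}). The other is the three-loop QCD term. By Eq.~(\ref{eq:identity}), this requires only the SM function $X-Y$ over the range of integration and no new ALP diagrams. Three-loop expansions of $Y$ are already available \cite{HMS}.

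\appendix
\section{The forward amplitude at order $\alpha_s$}\label{app:qcd}

We work in Euclidean space, with $k^2=Q^2$ and internal quark mass $m$. The gluon has momentum $p$ and the Landau-gauge propagator $P_{\alpha\beta}/p^2$, where $P_{\alpha\beta}=\delta_{\alpha\beta}-p_\alpha p_\beta/p^2$. We cut off this propagator at small $p^2$ and at $p^2=\Lambda_0^2$. At this order the regulator preserves the chiral Ward identities. The currents thus need no finite renormalization, and the Dirac algebra is four dimensional. Define
\begin{equation}
\Delta=(k+p)^2+m^2,\quad\omega=\frac{p\cdot k}{Q^2},\quad U=\frac{4(p\cdot k)^2}{p^2Q^2}-1,\quad
I[Z]=\int\frac{d^4p}{\pi^2}\,\frac{Z}{p^2\Delta}.
\end{equation}

There are four diagrams: gluon exchange between the external quarks (the box), two vertex corrections, and the self-energy of the internal quark. For any vector $n$, their numerators reduce by
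\begin{align}
P_{\alpha\beta}\,\gamma_\alpha\slashed p\slashed n\slashed p\gamma_\beta&=p^2\slashed n-4(p\cdot n)\slashed p,&
P_{\alpha\beta}\,\gamma_\alpha\slashed n\gamma_\nu\slashed p\gamma_\beta&=-2\slashed p\gamma_\nu\slashed n-\slashed p\slashed n\gamma_\nu,\nonumber\\
P_{\alpha\beta}\,\gamma_\alpha\gamma_\nu\slashed p\gamma_\beta&=4p_\nu-\slashed p\gamma_\nu,&
P_{\alpha\beta}\,\gamma_\alpha\slashed n\gamma_\beta&=-\slashed n-2(p\cdot n)\slashed p/p^2.
\end{align}
The first identity is used for the box, with $n_\sigma=\epsilon_{\mu\rho\nu\sigma}(k+p)_\rho$. The second and third give the momentum and mass terms of a vertex correction, and the fourth gives the self-energy; there $n=k+p$. For massless external quarks at zero momentum, the wave-function correction and the correction to the local current both vanish on angular averaging.

To project onto Eq.~(\ref{eq:T}), take $\mu$ and $\nu$ transverse to $k$. Averaging over transverse directions replaces $p_\alpha$ by $\omega k_\alpha$, and the transverse components of $p_\alpha p_\beta$ by $\delta_{\alpha\beta}\,p^2(3-U)/12$. Write $T=1/(Q^2+m^2)+(\alpha_sC_F/4\pi)\,\delta T$, with $C_F=4/3$. The diagrams give
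\begin{align}
\delta T_{\rm box}&=\tfrac13I[U/p^2]+I[\omega/p^2],\qquad
\delta T_{\rm vertices}=2I[\omega/p^2]+\frac{2I[U]}{3(Q^2+m^2)},\nonumber\\
\delta T_{\rm self}&=\frac{(m^2-Q^2)\Sigma_V-2m^2\Sigma_S}{(Q^2+m^2)^2},\qquad
\Sigma_V=\tfrac32I[1+2\omega]+\tfrac12I[U],\qquad\Sigma_S=3I[1].
\end{align}
Here $\Sigma_V$ and $\Sigma_S$ are the corrections to $i\slashed k$ and $m$ in the inverse propagator.

Set $m=1$ and $Q^2=\xi$, and change variables to $v\in(0,1)$ through $p^2=v[1+\xi(1-v)]/(1-v)$. The Chebyshev expansion of $1/\Delta$ gives the angular averages
\begin{equation}
\langle1/\Delta\rangle=\frac v{p^2},\qquad\langle\omega/\Delta\rangle=-\frac{v^2}{2p^2},\qquad\langle U/\Delta\rangle=\frac{\xi v^3}{p^4}.
\end{equation}
Each $I[Z]=\int dp^2\langle Z/\Delta\rangle$ is now the integral of a rational function of $v$, and the infrared cutoff can be removed. With $L_\xi=\ln(1+\xi)$ and $J=(1+\xi)L_\xi/\xi^2-1/\xi$,
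\begin{align}
I[1]&=\ln\Lambda_0^2+1-\frac{1+\xi}\xi L_\xi,\qquad I[1+2\omega]=\frac12+J,\qquad I[U]=\frac32-3J,\nonumber\\
I[\omega/p^2]&=\frac{L_\xi}{\xi^2}-\frac1\xi,\qquad
I[U/p^2]=\frac3{2\xi}\left(1+\frac1{1+\xi}-\frac{2L_\xi}\xi\right).
\end{align}
In particular, $\Sigma_V=3/2$. Trading the bare mass for the pole mass adds $2(\Sigma_S-\Sigma_V)_{\xi=-1}/(1+\xi)^2$ to $\delta T_{\rm self}$ and cancels $\Lambda_0$. What remains is
\begin{equation}
\delta T_{\rm box}+\delta T_{\rm vertices}=-\frac3{2(1+\xi)},\qquad
\delta T_{\rm self}=-\frac3{2(1+\xi)}+\frac{6L_\xi}{\xi(1+\xi)}.
\end{equation}
Restoring the mass,
\begin{equation}
T_q=\frac1{Q^2+m_{q,\rm pole}^2}\left\{1-\frac{\alpha_s}\pi\left[1-\frac{2\ln(1+\xi)}\xi\right]\right\}.
\end{equation}
The massless limit is $Q^2T_u=1-\alpha_s/\pi$, the familiar correction to the Bjorken sum rule. Subtracting $Q^2T_q$ from it gives Eq.~(\ref{eq:h}).

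\section{Logarithms of the heavy-fermion mass}\label{app:uv}

At zero ALP momentum, the heavy-fermion triangle multiplies the $aWW$ vertex by
\begin{equation}
G(Q^2)=\int_0^1dy\,\frac{M_\psi^2}{M_\psi^2+y(1-y)Q^2}.
\end{equation}
Since $\int_0^1dy\,\ln[y(1-y)]=-2$, we have, up to powers of $m_t^2/M_\psi^2$,
\begin{equation}\label{eq:moments}
\int_{m_t^2}^\infty\frac{dQ^2}{Q^2}\,G=L+2,\qquad
\int_{m_t^2}^\infty\frac{dQ^2}{Q^2}\,G\,\ln\frac{Q^2}{m_t^2}=\frac{L^2}2+2L+\text{const}.
\end{equation}

Logarithms of $M_\psi$ come from subgraphs with momenta far above $m_t$. Those with only bosonic legs are absorbed into the weak-scale couplings. Two-loop graphs in which both loops are hard can change flavor only through Yukawa vertices. The remaining logarithms therefore all come from the region $Q^2\gg m_t^2$ of the one-loop forward amplitude.

In this region $W^3$ contributes along with $W^\pm$, which raises the group factor from $1/2$ to $3/4$. The amplitude factorizes into a coefficient $C(Q^2,\mu)/Q^2$, computed in the unbroken theory, and the matrix element of the doublet current $\bar q_L\gamma^\sigma q_L$. Currents of right-handed quarks and of the Higgs field need one loop in the coefficient and another in the flavor-changing matrix element, so they enter at higher order.

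The Yukawa correction to $C$ consists of the self-energy of the intermediate doublet and two vertex graphs. In the latter, the gauge boson attaches to the Higgs line because $u_R$ is a singlet. Graphs with both gauge bosons on the Higgs line contain one Dirac matrix and do not contribute to Eq.~(\ref{eq:T}). External-leg corrections are scaleless. In $d=4-2\varepsilon$ dimensions, with $\int_p$ denoting $\int d^dp/\pi^{d/2}$ in the $\overline{\rm MS}$ normalization, the self-energy and vertex are $Y_uY_u^\dagger/16\pi^2$ times
\begin{equation}
\int_p\frac{\slashed p}{p^2(k-p)^2}=\sigma\,\slashed k,\qquad
\int_p\frac{\slashed p\,(2p-k)_\nu}{p^4(k-p)^2}=\sigma\,\gamma_\nu+(\text{terms}\propto k_\nu).
\end{equation}
Their relative normalization follows from the Ward identity. Both reduce to the same Feynman-parameter integral,
\begin{equation}
\sigma=\int_0^1dy\,(1-y)\left[\frac1\varepsilon-\ln\frac{y(1-y)Q^2}{\mu^2}\right]=\frac1{2\varepsilon}+1-\frac12\ln\frac{Q^2}{\mu^2}.
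\end{equation}
The two vertices and the propagator combine as $2\sigma-\sigma$, and the pole is removed by renormalizing the current. Thus
\begin{equation}\label{eq:C}
C=1+\frac{Y_uY_u^\dagger}{16\pi^2}\left(1-\frac12\ln\frac{Q^2}{\mu^2}\right),\qquad(Y_uY_u^\dagger)_{ji}\simeq y_t^2\lambda_t.
\end{equation}

The one-loop $d_i\to d_j$ matrix element of the flavor-universal $\overline{\rm MS}$ doublet current is known from weak-scale ALP matching \cite{Bauer1,Bauer2}. In units of $\bar d_j\gamma^\sigma P_Ld_i$, it is
\begin{equation}\label{eq:me}
-\frac{y_t^2\lambda_t}{16\pi^2}\left[\frac12\ln\frac{\mu^2}{m_t^2}-\frac14-\frac32\,r(x)\right].
\end{equation}
Graphs with this current on the internal quark line are UV finite after the flavor sum. The continuation of Eq.~(\ref{eq:T}) to $d$ dimensions therefore introduces no scheme ambiguity.

The scale $\mu$ cancels between Eqs.~(\ref{eq:C}) and (\ref{eq:me}). Their flavor-changing parts, added and multiplied by $3/2$, take the place of $\sum_q\lambda_qQ^2T_q\simeq-\lambda_th_t$ in Eq.~(\ref{eq:master}). Up to terms that stay bounded as $M_\psi\to\infty$,
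\begin{equation}
\delta F_t=-\frac32\,\frac{y_t^2}{16\pi^2}\int_{m_t^2}^\infty\frac{dQ^2}{Q^2}\,G(Q^2)\left[\frac54+\frac32\,r(x)-\frac12\ln\frac{Q^2}{m_t^2}\right].
\end{equation}
Inserting Eq.~(\ref{eq:moments}) gives Eq.~(\ref{eq:uv}).

\begin{thebibliography}{99}
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys.\ Rev.\ Lett.\ {\bf 38}, 1440 (1977); S.~Weinberg, Phys.\ Rev.\ Lett.\ {\bf 40}, 223 (1978); F.~Wilczek, Phys.\ Rev.\ Lett.\ {\bf 40}, 279 (1978).
\bibitem{ILS} E.~Izaguirre, T.~Lin and B.~Shuve, Phys.\ Rev.\ Lett.\ {\bf 118}, 111802 (2017), arXiv:1611.09355.
\bibitem{BaBar} BaBar Collaboration, arXiv:2111.01800.
\bibitem{Belle} Belle Collaboration, arXiv:2507.01249.
\bibitem{NA62} NA62 Collaboration, arXiv:2507.17286; D.~Guadagnoli {\it et al.}, arXiv:2503.05865.
\bibitem{Gavela} M.~B.~Gavela, R.~Houtz, P.~Quilez, R.~del Rey and O.~Sumensari, arXiv:1901.02031.
\bibitem{Chala} M.~Chala, G.~Guedes, M.~Ramos and J.~Santiago, arXiv:2012.09017.
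\bibitem{Bauer1} M.~Bauer, M.~Neubert, S.~Renner, M.~Schnubel and A.~Thamm, arXiv:2012.12272.
\bibitem{Bauer2} M.~Bauer, M.~Neubert, S.~Renner, M.~Schnubel and A.~Thamm, arXiv:2110.10698.
\bibitem{Bonilla} J.~Bonilla, I.~Brivio, M.~B.~Gavela and V.~Sanz, arXiv:2107.11392.
\bibitem{Chakraborty} S.~Chakraborty, M.~Kraus, V.~Loladze, T.~Okui and K.~Tobioka, arXiv:2102.04474.
\bibitem{Bisht} D.~Bisht, S.~Chakraborty and A.~Samanta, arXiv:2412.09678.
\bibitem{Gao} X.~Gao and U.~Nierste, arXiv:2506.14876.
\bibitem{Banerjee} U.~Banerjee, C.~Calderon and M.~Neubert, arXiv:2611.21764.
\bibitem{Jones} J.~Jones-P\'erez, L.~Merlo and J.~Silva-Malpartida, arXiv:2610.00460.
\bibitem{HPQCD} W.~G.~Parrott, C.~Bouchard and C.~T.~H.~Davies, arXiv:2207.12468.
\bibitem{MS} W.~J.~Marciano and A.~Sirlin, Phys.\ Rev.\ Lett.\ {\bf 96}, 032002 (2006).
\bibitem{BB} G.~Buchalla and A.~J.~Buras, Nucl.\ Phys.\ B {\bf 400}, 225 (1993), as updated in arXiv:hep-ph/9901288.
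\bibitem{BvN} J.~Bl\"umlein and W.~L.~van Neerven, arXiv:hep-ph/9811351.
\bibitem{MU} M.~Misiak and J.~Urban, arXiv:hep-ph/9901278.
\bibitem{HMS} T.~Hermann, M.~Misiak and M.~Steinhauser, arXiv:1311.1347.
\end{thebibliography}

\end{document}
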